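\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{egs}{Examples}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Bir{\mathsf{Bir}}
\def\Aut{\mathsf{Aut}}
\def\PGL{\mathsf{PGL}}
\def\Pic{\mathsf{Pic}}
\def\N{\mathsf{N}}
\def\one{\mathbf{1}}

\numberwithin{equation}{section}
\begin{document}

\title[Nilpotent subgroups of the Cremona group]{A short proof that nilpotent subgroups of the Cremona group are virtually metabelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D\'eserti's theorem on nilpotent subgroups of
$\Bir(\P^2(\C))$, in a sharper form: every such group is virtually
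metabelian, and it is metabelian unless its derived subgroup is a torsion
group. The proof does not use the classification of birational maps by degree
growth.
\end{abstract}

\maketitle

\section{Introduction}

Nilpotent groups of analytic diffeomorphisms of the sphere are metabelian, by a
theorem of \textsc{Ghys} \cite{Gh}. \textsc{D\'eserti} \cite[Th\'eor\`eme 1.1]{De07}
obtained an analogue for the \textsc{Cremona} group $\Bir(\P^2(\C))$:
\emph{a nilpotent subgroup of class $k>1$ which is not virtually of class $k-1$
is either a torsion group or virtually metabelian}. We give a simpler proof of
this theorem, in the following stronger form.

We write $\mathsf{G}'$ for the derived subgroup of a group $\mathsf{G}$; thus
$\mathsf{G}$ is \textsf{metabelian} when $\mathsf{G}'$ is abelian.

\begin{thm}\label{main}
Let $\N$ be a nilpotent subgroup of $\Bir(\P^2(\C))$, not necessarily finitely
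generated.
\begin{itemize}
\item If $\N'$ is not a torsion group, then $\N$ is metabelian.
\item If $\N'$ is a torsion group, then $\N$ is virtually metabelian.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Every torsion-free nilpotent subgroup of $\Bir(\P^2(\C))$ is metabelian.
\end{cor}

\noindent As in \cite{De07}, it follows that no finite index subgroup of
$\mathsf{SL}_n(\Z)$, $n\geq 5$, embeds in the \textsc{Cremona} group.

The proof in \cite{De07} rests on the classification of birational maps by degree
growth, due to \textsc{Gizatullin} and to \textsc{Diller} and \textsc{Favre}
\cite{Gi,DF}. It continues with a case-by-case study of the automorphisms of minimal
rational surfaces, and with an induction on quotient surfaces. A later
approach goes through the structure of solvable subgroups \cite{De15,Ur}; it uses
the same classification and an action on an infinite-dimensional hyperbolic space.
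\textsc{Urech} \cite{Ur} also showed that torsion subgroups are virtually abelian,
so the removal of the torsion alternative is not new. For \emph{finitely generated}
nilpotent groups, \textsc{Golota} \cite{Go} has recently bounded the virtual derived
length by the dimension, on any variety. He combines the cube complexes of
\cite{LU} with a theorem proved by \textsc{Abboud} using $p$-adic analysis \cite{Ab}.

We keep from \cite{De07} the idea of studying a central commutator $z$ and the
\textsc{Zariski} closure of the group it generates, but we never classify $z$.
The main observation is that $z$ is killed by every homomorphism from its
centralizer to an abelian group. A count of base-points gives such a homomorphism,
and shows that $z$ is an automorphism of some surface. Determinants on a quotient of
the \textsc{Picard} group give others, and lead to an ample class fixed by a power of
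$z$. Then $\N$ centralizes a connected algebraic group of positive dimension, and the
first assertion follows. This part uses only classical facts on surfaces and
algebraic groups. The second assertion is a pigeonhole argument based on
\textsc{Serre}'s theorem on finite subgroups. That theorem is not needed if $\N$ is
finitely generated or torsion-free.

\section{Some background}

\subsection{On nilpotent groups}\label{nil}
We use two standard facts (\emph{see} \cite[\S 5.2]{Rob}).
\begin{itemize}
\item The elements of finite order of a nilpotent group form a normal subgroup, with
torsion-free quotient. This subgroup is finite if the group is finitely generated.
\item If a nilpotent group of class at most $k$ is generated by elements of order
dividing $m$, its exponent divides $m^k$. Indeed, each factor of its lower central
series has exponent dividing $m$.
\end{itemize}

\subsection{Models and infinitely near points}\label{points}
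Put $K=\C(x,y)$. A \textsf{model} is a smooth projective surface $X$ together with an
identification $\C(X)=K$. Any two models are thus related by a canonical birational
map. A \textsf{point} is a subring of $K$ of the form $\mathcal{O}_{Y,p}$, where $p$ is
a closed point of some model $Y$. The \textsc{Cremona} group acts on $K$, hence on the
set of models and on the set of points.

Let $B(X)$ be the set of points $\mathcal{O}_{Y,p}$ such that $Y\dashrightarrow X$ is
regular at $p$. These are the proper and infinitely near points of $X$, and
$hB(X)=B(hX)$ for every birational map $h$. Blowing up a closed point of $X$ removes
exactly that point from $B(X)$. The factorization of birational morphisms and the
elimination of indeterminacy \cite[Chapter II]{Be} read as follows.
\begin{itemize}
\item The map $Y\dashrightarrow X$ is a morphism if and only if $B(Y)\subset B(X)$. It
is then a sequence of blow-ups, whose centres form the finite set
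$B(X)\setminus B(Y)$.
\item For any models $X$ and $Y$, there is a model $X\vee Y$ with
$B(X\vee Y)=B(X)\cap B(Y)$. It is obtained from $X$ by repeatedly blowing up points at
which the map to $Y$ is not regular.
\end{itemize}
In particular $B(X)$ and $B(Y)$ always differ by a finite set, and $h$ is an
automorphism of $X$ if and only if $hB(X)=B(X)$.

\subsection{Algebraic groups and finite groups}

\begin{thm}[\textsc{Rosenlicht}, {\cite[Theorem 2]{Ros}}]\label{rosenlicht}
Let $A$ be an algebraic group acting on an irreducible complex variety $X$. The
invariant rational functions separate the orbits contained in some dense invariant
open subset. The transcendence degree of $\C(X)^A$ is the codimension of a general
orbit.
\end{thm}

\begin{thm}[\textsc{Serre}, {\cite[Theorem 5.3]{Se}}]\label{serre}
There is an integer $J$ such that every finite subgroup of $\Bir(\P^2(\C))$ has a
normal abelian subgroup of index at most $J$ which is generated by two elements.
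\end{thm}

\section{Central commutators and automorphisms of rational surfaces}

\begin{defi}
An element of $\Bir(\P^2(\C))$ is a \textsf{central commutator} if it belongs to the
derived subgroup of its centralizer.
\end{defi}

The powers of a central commutator are again central commutators.

\begin{pro}\label{regular}
A central commutator $z$ is an automorphism of some model.
\end{pro}

\begin{proof}
Let $\mathsf{C}$ be the centralizer of $z$, and put $B=B(\P^2(\C))$. By an orbit we
mean an orbit of $\langle z\rangle$ in the set of points. Since $zB$ and $B$ differ by a
finite set, all but finitely many orbits are contained in $B$ or disjoint from $B$.
Moreover, an infinite orbit enters and leaves $B$ only finitely many times.

\medskip

\noindent\emph{1. Each infinite orbit is, up to a finite set, inside $B$ or outside $B$.}
Consider the set
$$U=\{p\ \mid\ z^np\in B\text{ for }n\gg0,\ \ z^np\notin B\text{ for }n\ll 0\},$$
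which is a finite union of infinite orbits. It is invariant under every
$h\in\mathsf{C}$, because $h$ commutes with $z$ and changes $B$ by a finite set.
Therefore the finite sum
$$\chi(h)=\sum_{p\in U}\big(\one_B(p)-\one_{hB}(p)\big)$$
satisfies $\chi(hk)=\chi(h)+\chi(k)$ on $\mathsf{C}$: write
$\one_B-\one_{hkB}=(\one_B-\one_{hB})+(\one_{hB}-\one_{hkB})$, and change variables in
the second term. For $h=z$ the sum telescopes to $1$ along each orbit in $U$. As
$z\in\mathsf{C}'$, we have $\chi(z)=0$, so $U$ is empty. The same holds with $z^{-1}$ in
place of $z$, which proves the claim.

\medskip

\noindent\emph{2. Blowing up.} By step 1, the $z$-invariant set
$$B_\infty=\{p\ \mid\ z^np\in B\text{ for all but finitely many }n\in\Z\}$$
differs from $B$ by a finite set. It suffices to find a model $X$ with
$B(X)=B_\infty$.

Each of the finitely many points of $B\setminus B_\infty$ lies outside some translate
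$z^nB$. Intersecting $B$ with these translates, we get a model $Y$ with
$$B(Y)=B_\infty\setminus S,\qquad S\subset B_\infty\text{ finite}.$$
A periodic point of $B_\infty$ belongs to every $z^nB$, so $S$ contains no periodic
point.

\medskip

\noindent\emph{3. Blowing down.} For $n$ large, the three sets $S_i=z^{in}S$, $i=0,1,2$,
are pairwise disjoint. Put $Y_i=z^{in}Y$, so that $B(Y_i)=B_\infty\setminus S_i$, and
put $W=Y_0\vee Y_1\vee Y_2$. For $\{i,j,k\}=\{0,1,2\}$, the morphism
$W\to Y_j\vee Y_k$ blows up exactly $S_i$. Let $E_i\subset W$ be its exceptional locus.

The morphisms $Y_i\vee Y_k\to Y_k$ and $Y_j\vee Y_k\to Y_k$ blow up $S_i$ and $S_j$
respectively. These sets are disjoint, so they lie above disjoint finite subsets of
$Y_k$, namely their sets of proper points. The preimages of these two subsets in $W$
are $E_i$ and $E_j$. Hence $E_i\cap E_j=\emptyset$, and the exceptional locus of
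$W\to Y_k$ is $E_i\cup E_j$.

In particular $W\to Y_0$ is an isomorphism near $E_0$. By \textsc{Castelnuovo}'s
criterion, the successive contractions of $(-1)$-curves which make up
$W\to Y_1\vee Y_2$ can therefore be carried out on $Y_0$ as well. They produce the same
points, because the local ring obtained by contracting a curve is the ring of
functions regular along that curve. The resulting model $X$ satisfies
$B(X)=B(Y_0)\cup S_0=B_\infty$.
\end{proof}

\begin{pro}\label{ample}
Let $z$ be a central commutator which is an automorphism of a model $X$. Then some
positive power of $z$ belongs to a linear algebraic group of automorphisms of $X$.
\end{pro}

\begin{proof}
Let $\mathsf{C}$ be the centralizer of $z$, viewed in $\Bir(X)$. Put
$V=\Pic(X)\otimes\R$, and let $P\subset V$ be the subspace of classes with finite orbit
under $z^*$.

\medskip

\noindent\emph{1. The group $\mathsf{C}$ acts on $V/P$.} A birational map $h$ is regular
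outside a finite set, so it defines a pull-back $h^*$ on divisors and on $V$. For a
second map $k$ and a divisor $D$, the difference $h^*k^*D-(kh)^*D$ is supported on the
curves contracted by $h$. Indeed, $h$ is a local isomorphism at a general point of any
other curve, and $k$ is regular at the image of that point. The difference is zero if
$h$ or $k$ is an automorphism.

Now let $h\in\mathsf{C}$. Then $h^*$ commutes with $z^*$, so it preserves $P$. Moreover
$z$ permutes the finitely many curves contracted by $h$, so their classes lie in $P$.
Hence $(kh)^*=h^*k^*$ on $V/P$ for all $h,k\in\mathsf{C}$.

\medskip

\noindent\emph{2. A power of $z^*$ is unipotent.} Let $\lambda$ be an eigenvalue of
$z^*$ on $(V/P)\otimes\C$. Its generalized eigenspace, of dimension $d$ say, is
$\mathsf{C}$-invariant. Since $z\in\mathsf{C}'$, the determinant $\lambda^d$ of $z^*$
on this space equals $1$. The eigenvalues of $z^*$ on $P$ are also roots of unity.
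Replacing $z$ by a power, and $\mathsf{C}$ by the centralizer of that power, we may
assume that $u=z^*-\mathsf{id}$ is nilpotent. Then $P=\ker u$.

\medskip

\noindent\emph{3. We have $u^2=0$.} We may assume that $u\neq0$, and choose a nonzero
class $\theta\in\operatorname{im}u\cap\ker u$. Since $z^*$ preserves the intersection
form, $\operatorname{im}u$ is orthogonal to $\ker u$; thus $\theta^2=0$. By the
\textsc{Hodge} index theorem, $\theta^\perp/\R\theta$ is negative definite, so the
unipotent isometry $z^*$ acts trivially on it. Hence $u$ maps the hyperplane
$\theta^\perp$ into $\R\theta$, and
$$\dim V/P=\operatorname{rank}u\leq2.$$
If $z^*$ acted nontrivially on $V/P$, it would act as a nontrivial unipotent
$2\times 2$ matrix. The centralizer of such a matrix is abelian, so $\mathsf{C}'$ would
act trivially on $V/P$, contradicting $z\in\mathsf{C}'$. Thus $u(V)\subset P=\ker u$.

\medskip

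\noindent\emph{4. The map $z$ fixes an ample class.} Let $H$ be a very ample class. The
class $u(H)$ lies in $\operatorname{im}u\cap\ker u$, so $u(H)^2=0$. The equality
$(H+u(H))^2=H^2$ then gives $H\cdot u(H)=0$, and $u(H)=0$ by the \textsc{Hodge} index
theorem. As $X$ is rational, $\Pic(X)$ is a free abelian group of finite rank, so $z$
preserves the linear system $|H|$. In the embedding defined by $|H|$, the map $z$
therefore lies in the algebraic group of projective transformations preserving $X$.
This group acts faithfully on $X$.
\end{proof}

\begin{rem}
The elements to which we apply these propositions are distorted, and for distorted
elements the conclusions are known. Proposition \ref{regular} is then contained in
\cite{BD,LU}, and Proposition \ref{ample} in \cite{BF,CC20}, where the classification
by degree growth is used. In the proof of Proposition \ref{regular}, the count of orbits
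adapts the persistent base-points of \textsc{Blanc} and \textsc{D\'eserti} \cite{BD}.
The map $\chi$ is the transfer character of a commensurated subset \cite{Co}, and such
subsets were brought into birational geometry by \textsc{Cantat} and
\textsc{Cornulier} \cite{CC19}. The model $X$ is the median of $Y_0,Y_1,Y_2$ in the
blow-up complex of \textsc{Lonjou} and \textsc{Urech} \cite{LU}. In the proof of
Proposition \ref{ample}, the determinant argument and the description of unipotent
isometries are classical. The invariance of exceptional loci is also used in
\cite[\S 4]{Go}.
\end{rem}

\section{Nilpotent groups and their derived subgroups}

\begin{pro}\label{nontorsion}
Let $\N$ be a nilpotent subgroup of $\Bir(\P^2(\C))$. If $\N'$ is not a torsion group,
then $\N$ is metabelian.
\end{pro}

\begin{proof}
Let $\mathsf{T}$ be the torsion subgroup of $\N$. The nilpotent group $\N/\mathsf{T}$ is
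torsion-free and not abelian. So there are $f,g\in\N$ such that the image of $c=[f,g]$
in $\N/\mathsf{T}$ is central and of infinite order.

\medskip

\noindent\emph{1. The group $\N$ centralizes an algebraic group.} For $h\in\N$, the
commutators $[c^n,h]$ belong to the torsion subgroup of $\langle c,h\rangle$, which is
finite. Two of them coincide, so $h$ commutes with a positive power of $c$. In
particular, some positive power $z$ of $c$ commutes with both $f$ and $g$, and is
therefore a central commutator. By Propositions \ref{regular} and \ref{ample}, after
replacing $z$ by a power we may assume that it lies in a linear algebraic group
$G\subset\Aut(X)$, for some model $X$.

Let $A$ be the identity component of the \textsc{Zariski} closure of $\langle z\rangle$
in $G$. It is abelian and has positive dimension. For $h\in\N$, the centralizer of $h$
in $G$ is closed, being the stabilizer of the graph of $h$ in $X\times X$. It contains
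a positive power of $z$, hence it contains $A$. Thus $\N$ commutes with $A$.

\medskip

\noindent\emph{2. The kernel of the action on $K^A$ is abelian.} The group $\N$
preserves the field $K^A$; let $\N_0$ be the kernel of this action. Let $h,k\in\N_0$,
and let $p$ be a general point of $X$. By Theorem \ref{rosenlicht}, there are
$a,b\in A$ with $h(p)=ap$ and $k(p)=bp$. Then
$$hk(p)=h(bp)=bap=abp=k(ap)=kh(p).$$
So $\N_0$ is abelian.

\medskip

\noindent\emph{3. The image of this action is abelian.} The group $\mathsf{Q}=\N/\N_0$ is
infinite. Indeed, if it had finite order $m$, then $f^m$ and $g^m$ would commute,
whereas $[f^m,g^m]=c^{m^2}\neq1$ in $\N/\mathsf{T}$. The field $K^A$ has transcendence
degree at most $1$, so by \textsc{L\"uroth}'s theorem it is $\C$ or $\C(t)$. Hence
$\mathsf{Q}$ is an infinite nilpotent subgroup of $\PGL_2(\C)$.

Take a central element $s\neq1$ of $\mathsf{Q}$. If $s$ has a single fixed point, its
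centralizer is abelian. Otherwise we may assume that $s$ fixes $0$ and $\infty$, and
$\mathsf{Q}$ consists of maps $t\mapsto\alpha t^{\pm1}$. Suppose that some
$\sigma\in\mathsf{Q}$ exchanges $0$ and $\infty$. The commutator of $\sigma$ with
$t\mapsto\alpha t$ is $t\mapsto\alpha^{-2}t$. If $\mathsf{Q}$ has class $r$, this forces
$\alpha^{2^r}=1$ for every map $t\mapsto\alpha t$ in $\mathsf{Q}$, so $\mathsf{Q}$ is
finite, a contradiction. Thus $\mathsf{Q}$ is abelian in all cases, and $\N'$ is
contained in the abelian group $\N_0$.
\end{proof}

\begin{pro}\label{torsion}
Let $\N$ be a nilpotent subgroup of $\Bir(\P^2(\C))$. If $\N'$ is a torsion group, then
$\N$ is virtually metabelian.
\end{pro}

\begin{proof}
Let $J$ be as in Theorem \ref{serre}. By \S\ref{nil}, the normal closure in $\N$ of an
element of $\N'$ is a locally finite group of finite exponent, say $e$. Its finite
subgroups have order at most $Je^2$, so it is finite. Hence the centralizer in $\N$ of
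any element of $\N'$ has finite index.

Suppose that $\N$ is not virtually metabelian. We construct pairs $(f_i,g_i)$ of
elements of $\N'$ such that $[f_i,g_i]\neq1$, and such that elements of different pairs
commute. Given finitely many such pairs, their common centralizer $\mathsf{M}$ has
finite index in $\N$, so it is not metabelian. For the next pair we take two
noncommuting elements of $\mathsf{M}'$.

The first $2J^2+1$ pairs generate a finite group, which has a normal abelian subgroup
$\mathsf{A}$ of index at most $J$. By the pigeonhole principle, there are three distinct
indices $i,j,l$ whose pairs are equal modulo $\mathsf{A}$. Then $f_if_j^{-1}$ and
$g_ig_l^{-1}$ belong to $\mathsf{A}$, and
$$1=[f_if_j^{-1},\,g_ig_l^{-1}]=[f_i,g_i],$$
a contradiction.
\end{proof}

\begin{rem}
If $\N'$ is finite, its centralizer in $\N$ has finite index and class at most $2$. So
Theorem \ref{serre} is needed only when $\N'$ is an infinite torsion group, which cannot
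happen if $\N$ is finitely generated.
\end{rem}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The two assertions of the theorem are Propositions \ref{nontorsion} and \ref{torsion}.
If $\N$ is torsion-free, then $\N'$ is either trivial or not a torsion group, and the
corollary follows.
\end{proof}

For the consequence stated in the introduction, note that a finite index subgroup of
$\mathsf{SL}_n(\Z)$, $n\geq5$, contains the elementary matrices $e_{ij}(m)$ for some
$m>0$. Those with $i<j$ generate a torsion-free nilpotent group. This group is not
metabelian, since
$$\big[[e_{12}(m),e_{23}(m)],[e_{34}(m),e_{45}(m)]\big]=e_{15}(m^4).$$

\begin{egs}
\emph{1.} The group $\langle(x+y^n,y),\,(x,y+1)\rangle$ is torsion-free and nilpotent of
class $n+1$. So the class cannot be bounded, even up to finite index.

\smallskip

\emph{2.} Let $\mathsf{D}\subset\PGL_2(\C)$ be dihedral of order $8$. The $2$-group
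$(\mathsf{D}\times\mathsf{D})\rtimes\Z/2\Z$ acts faithfully on
$\P^1(\C)\times\P^1(\C)$, with $\Z/2\Z$ exchanging the factors. Its derived subgroup maps
onto $\mathsf{D}$, so it is not metabelian. The word ``virtually'' is therefore needed
in the second assertion of Theorem \ref{main}.

\smallskip

\emph{3.} Let $\N$ be generated by $(x,xy)$ and by all maps $(\alpha x,\beta y)$, where
$\alpha$ and $\beta$ are roots of unity. This group has class $2$, and it is neither a
torsion group nor virtually abelian. Yet all its finitely generated subgroups are
virtually abelian. Such a group is not reached by passing to finitely generated
subgroups of the same virtual class, as is done in \cite[\S5]{De07}. Since $\N'$ is an
infinite torsion group, it falls under Proposition \ref{torsion}.
\end{egs}

\end{document}
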